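# The sharp wedge product of rough forms and the fractional flat chain conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouafia constructed the wedge product of an α-fractional and a β-fractional charge for α+β>1. We extend it under a Dini condition that treats a form and its differential separately, and we show that this condition is necessary for a broad class of moduli. In the Hölder range we determine the span of the product exactly: every form in the target space is a sum of boundedly many products. We deduce a classification of Hölder currents. In particular, Bouafia's fractional flat chain conjecture holds if and only if the dimension is zero or the first Hölder exponent is 1. In the plane, we show that every distribution of regularity 2θ−2 is locally the Jacobian of one θ-Hölder map when 1/2<θ<2/3.

## 1. Introduction

We work in $\mathbb R^n$. Currents have compact support, and $\mathbf M,\mathbf N,\mathbf F$ denote mass, normal mass and flat norm.

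### 1.1 Known results

An *α-fractional charge* is a linear functional on normal currents that satisfies $|\omega(T)|\le C\,\mathbf N(T)^{1-\alpha}\mathbf F(T)^\alpha$ over each compact set. The space $\mathbf F_m^\alpha$ of *α-fractional currents* consists of the sums $\sum T_k$ of normal $m$-currents, supported in a common compact set, with $\sum\mathbf N(T_k)^{1-\alpha}\mathbf F(T_k)^\alpha<\infty$.

Bouafia's main theorem [B1, Theorem 9.1] (see also [B2]) states that if $\alpha+\beta>1$, then an α-fractional and a β-fractional charge have a weak\* continuous wedge product, which is $(\alpha+\beta-1)$-fractional.

He applies this to Züst's Hölder currents. Given $\boldsymbol\alpha=(\alpha_0,\dots,\alpha_m)\in(0,1]^{m+1}$, an *$\boldsymbol\alpha$-Hölder current* is a multilinear functional $\mathsf T(g^0,\dots,g^m)$ of $\alpha_k$-Hölder functions $g^k$ with three properties:

- It vanishes if some $g^k$, $k\ge1$, is constant near $\operatorname{spt}g^0$.
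- It vanishes if $\operatorname{spt}g^0$ misses a fixed compact set.
- It is continuous under uniform convergence with bounded Hölder constants.

If all $\alpha_k$ equal θ, these are Lang's metric currents [L] in the snowflake $(\mathbb R^n,|\cdot|^\theta)$. Put

$$\sigma=\alpha_0+\dots+\alpha_m-m,\qquad \tau=\sigma+1-\alpha_0 .\tag{1}$$

Every element of $\mathbf F_m^\sigma$ defines an $\boldsymbol\alpha$-Hölder current. The **fractional flat chain conjecture** [B1, §10] asserts that there are no others when $0<\sigma<1$.

The closest related results are the following.

- Chandra and Singh [CS] introduced cochains with two regularity parameters and multiplied them by Hölder functions. They embedded them into Hölder distributions, isomorphically in top degree. Their relation to fractional charges is an open question in [B1, §1.5].
- Jaffard [J] described the regularity of Züst's forms $g^0dg^1\wedge\dots\wedge dg^n$ [Z1]. See also the survey [B3].
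- Züst [Z2] showed that his fractal currents extend to Hölder currents. In top dimension he proved a converse, with an arbitrarily small loss in the exponents.
- For Lipschitz test functions, Takáč [T] disproved Lang's flat chain conjecture, and [ABMT] disproved the finite mass version. Flat chains are characterized by an additional nuclearity axiom in [BD].

### 1.2 New results

Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to 1 on the unit ball. Put $S_j=\chi(2^{-j}D)$, $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. For $0<r\le1$, let $\mathcal C^r$ be the space of bounded $r$-Hölder functions or forms, with norm $\|\cdot\|_r$. Thus $\mathcal C^1$ means bounded and Lipschitz. We write $C_b^\infty$ for forms that are bounded with all their derivatives.

A *weight* is a sequence $u=(u_j)_{j\ge0}$ with $0<u_j\le u_{j+1}\le2u_j$. Let $\Omega^m_{u,v}$ be the space of tempered distributional $m$-forms with

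$$\|\omega\|=\sup_j\frac{\|S_j\omega\|_\infty}{u_j}+\sup_j\frac{\|S_jd\omega\|_\infty}{v_j}<\infty .$$

*Weak\* convergence* means distributional convergence of a bounded sequence. For numbers $a,b\in[0,1)$, we write $\Omega^m_{a,b}$ for the space with weights $2^{ja},2^{jb}$. By Lemma 2 below, the α-fractional charges are exactly the forms that lie locally in $\Omega^m_{1-\alpha,1-\alpha}$.

Call a weight *tame* if $\sum2^{-j}u_j<\infty$ and either $u$ is constant or $\sum_{j\le k}u_j\le Cu_k$. The weights $2^{ja}$ with $0\le a<1$ are tame.

**Theorem A (sharp product).**

(i) *Suppose that*

$$\sum_j2^{-j}\,(u_ju_j'+u_jv_j'+v_ju_j')<\infty,\tag{2}$$

*and define the weights*

$$U_k=\sum_{j\ge k}2^{k-j}u_ju'_j,\qquad V_k=\sum_{j\ge k}2^{k-j}(u_jv'_j+v_ju'_j).$$

*The product of $C_b^\infty$ forms has a unique weak\* continuous extension*

$$\wedge:\Omega^m_{u,v}\times\Omega^{m'}_{u',v'}\to\Omega^{m+m'}_{U,V}.$$

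*It is bounded and bilinear, and $\omega\wedge\eta$ can be integrated over every normal current.*

(ii) *Let $m,m'\ge1$ and $m+m'\le n$, and let the four weights be tame. If (2) fails, there are weak\* convergent sequences of $C_b^\infty$ forms whose products are unbounded as distributions.*

For power weights, the theorem gives

$$\Omega^m_{a,b}\wedge\Omega^{m'}_{a',b'}\subset\Omega^{m+m'}_{\bar a,\bar b},\qquad \bar a=a+a',\quad\bar b=\max(a+b',\,b+a'),\tag{3}$$

whenever $\bar a,\bar b<1$. Bouafia's theorem is the case $a=b$, $a'=b'$.

No condition on $b+b'$ is needed. For example, $a=a'=1/4$ and $b=b'=2/3$ are allowed, although both factors are then only $1/3$-fractional in general. The theorem also treats the critical line $\alpha+\beta=1$: charges of positive degree with moduli comparable to $t^\alpha$ and $t^{1-\alpha}\log^{-s}(e/t)$, where $0<\alpha<1$, have a weak\* continuous product exactly when $s>1$.

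**Theorem B (exact span).**

(i) *Let $m,m'\ge1$ and $0<\bar a,\bar b<1$ in (3). Every $\zeta\in\Omega^{m+m'}_{\bar a,\bar b}$ can be written as*

$$\zeta=\sum_{l=1}^N\omega_l\wedge\eta_l,\qquad \omega_l\in\Omega^m_{a,b},\quad\eta_l\in\Omega^{m'}_{a',b'},\quad\sum_l\|\omega_l\|\|\eta_l\|\le C\|\zeta\|.$$

(ii) *Let $m\ge1$ and $0<\sigma\le\tau<1$ in (1). Then $\Omega^m_{1-\tau,1-\sigma}$ is exactly the set of sums of $N$ forms $g^0dg^1\wedge\dots\wedge dg^m$ with $g^k\in\mathcal C^{\alpha_k}$.*

*Here $N$ and $C$ depend only on $n$ and the exponents.*

Following [Z2] and [B1, §3.3], call an $m$-current *$(m+\sigma,m-1+\tau)$-fractal* if it equals $\sum_j(R_j+\partial W_j)$, where $R_j,W_j$ are normal currents supported in a common compact set and, for some $\rho,\rho'>1$,

$$\sum_j\rho^{-j\sigma}\big(\rho^j\mathbf M(W_j)+\mathbf M(\partial W_j)\big)+\sum_j\rho'^{-j\tau}\big(\rho'^j\mathbf M(R_j)+\mathbf M(\partial R_j)\big)<\infty.\tag{4}$$

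A Hölder current is determined by its underlying classical current (§5.2), so we identify the two.

**Theorem C (classification).** *Let $1\le m\le n$ and $0<\sigma<1$, and let $T$ be an $m$-current.*

(i) *If $\tau<1$, the following are equivalent:*

- *$T$ is an $\boldsymbol\alpha$-Hölder current;*
- *$T\in B^{-\sigma}_{1,1}$ and $\partial T\in B^{-\tau}_{1,1}$;*
- *$T$ is $(m+\sigma,m-1+\tau)$-fractal.*

(ii) *If $\tau=1$, then $T$ is an $\boldsymbol\alpha$-Hölder current if and only if $T\in B^{-\sigma}_{1,1}$ and $\partial T$ is a metric current of Euclidean $\mathbb R^n$ in Lang's sense.*

(iii) *The fractional flat chain conjecture is true if $\alpha_0=1$ and false if $\alpha_0<1$. It is also true for $m=0$.*

In particular, for $m/(m+1)<\theta<1$, the metric $m$-currents of $(\mathbb R^n,|\cdot|^\theta)$ are exactly the $((m+1)\theta,m\theta)$-fractal currents. They are therefore all flat chains, in contrast with the case $\theta=1$.

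The passage from fractal currents to Hölder currents is essentially Züst's. The main new point in (i) is the converse, in every codimension and with no loss of exponent.

**Theorem D (one or two terms in the plane).** *Let $1/2<\theta<1$ and let ζ be a 2-form on $\mathbb R^2$ with coefficient in $B^{2\theta-2}_{\infty,\infty}$. On $(0,1)^2$ we have $\zeta=df_1\wedge dg_1+df_2\wedge dg_2$ for some $f_i,g_i\in\mathcal C^\theta$. If $\theta<2/3$, one term suffices.*

I do not know whether one term suffices for $\theta\ge2/3$.

Finally, Proposition E in §7 identifies the Chandra–Singh cochains with the spaces $\Omega^m_{a,b}$. This answers the question in [B1, §1.5] for cochains.

**Sources of the methods.** Theorem A combines Bouafia's telescoping argument with the classical div–curl integration by parts; compare [SY, BN]. Its counterexamples are lacunary series, as in [Y, Z1]. Theorem B is a finite-sum Hölder analogue of the weak factorizations of [CLMS, H], and random signs are used for a related purpose in [H]. Lemma 6 uses de Rham's regularization homotopy. Theorem D relies on the extension theorems of Wenger and Young.

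## 2. Preliminaries

We use two standard facts. First, for $0<r<1$,

$$\|f_j\|_\infty+2^{-j}\|\nabla f_j\|_\infty\le2^{-jr}\ \text{ for all }j\quad\Longrightarrow\quad\Big\|\sum f_j\Big\|_r\le C.\tag{5}$$

This follows by summing $|f_j(x)-f_j(y)|\le2^{1-jr}\min(1,2^j|x-y|)$.

Second, for $0<r\le1$,

$$\|\nabla^i\Delta_jf\|_\infty\le C2^{j(i-r)}\|f\|_r,\qquad\|\nabla S_jf\|_\infty\le C2^{j(1-r)}\|f\|_r .$$

Hence $f\in\mathcal C^r$ implies $f\in\Omega_{0,1-r}$ and $df\in\Omega_{1-r,0}$.

For a kernel ψ, write $\psi_j=2^{jn}\psi(2^j\cdot)$. Let $\Phi\in C_c^\infty$ be a standard mollifier.

For $j\ge1$, put $H_j=d^*|D|^{-2}\Delta_j$. Since $dd^*+d^*d=|D|^2$,

$$\Delta_j=dH_j+H_jd .$$

The operator $H_j$ is convolution with $2^{-j}\psi_j$ for a fixed matrix-valued Schwartz kernel ψ, and $H_j=H_jS_{j+1}$. Therefore

$$2^j\|H_j\omega\|_\infty+\|\nabla H_j\omega\|_\infty\le C\|S_{j+1}\omega\|_\infty.\tag{6}$$

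We also have $\langle\omega,\xi\rangle=\sum_j\langle S_{j+1}\omega,\Delta_j\xi\rangle$ and $u_j\le2^ju_0$. This gives

$$|\langle\omega,\xi\rangle|\le C\|\omega\|\,\|\xi\|_{W^{2,1}} .$$

So weak\* convergent sequences converge against Schwartz functions. Their images under each $S_j$ and $H_j$ then converge locally uniformly.

**Lemma 1.** *Let $a,b\in[0,1)$ and $\omega\in\Omega^m_{a,b}$. Then $\omega=K\omega+dH\omega$, where*

$$K\omega=S_0\omega+\sum_{j\ge1}H_jd\omega,\qquad H\omega=\sum_{j\ge1}H_j\omega$$

*are bounded and continuous. The operators $K$ and $H$ preserve $C_b^\infty$ and turn weak\* convergence into locally uniform convergence. Moreover:*

- *if $b>0$, then $K$ is bounded into $\mathcal C^{1-b}$;*
- *if $a>0$ or $m=1$, then $H$ is bounded into $\mathcal C^{1-a}$.*

*Proof.* By (6), both series converge uniformly, at a rate that is uniform on bounded sets. The operators commute with derivatives, so they preserve $C_b^\infty$. The Hölder bounds follow from (5) and (6), except when $a=0$ and $m=1$. In that case ω is bounded, so the function $H\omega$ has bounded differential $\omega-K\omega$. ∎

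A form $\omega=\kappa+d\mu$ with κ and μ bounded and continuous acts on normal currents by

$$\omega(T)=T(\kappa)+\partial T(\mu)=\lim_kT(S_k\omega).$$

If $\omega\in\Omega_{u,v}$ and $\sum2^{-j}(u_j+v_j)<\infty$, the series in Lemma 1 still converge uniformly. For every $k$ we then have

$$\omega(T)=T(S_k\omega)+\sum_{j>k}\big(\partial T(H_j\omega)+T(H_jd\omega)\big).\tag{7}$$

**Lemma 2.** *Let φ be a concave increasing modulus with $\sum_{j>k}\phi(2^{-j})\le C\phi(2^{-k})$, and put $u_j=2^j\phi(2^{-j})$. Then (7) identifies $\Omega^m_{u,u}$, with equivalent norms, with the linear functionals on normal currents that satisfy*

$$|\omega(T)|\le C\,\mathbf N(T)\,\phi\big(\mathbf F(T)/\mathbf N(T)\big).$$

*For bounded sequences, distributional convergence is equivalent to convergence on every normal current.*

*Proof.* If $\omega\in\Omega_{u,u}$, then (6) and (7) give

$$|\omega(T)|\le Cu_k\big(\mathbf F(T)+2^{-k}\mathbf N(T)\big)\quad\text{for all }k.\tag{8}$$

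Choosing $2^{-k}\simeq\mathbf F(T)/\mathbf N(T)$ gives the stated bound.

Conversely, the stated bound implies (8), because $\phi(t)\le\phi(2^{-k})(1+2^kt)$. Restricting to smooth currents gives a distribution with

$$|\langle\omega,\xi\rangle|\le Cu_k\big(\|\xi\|_{L^1}+2^{-k}\|\nabla\xi\|_{L^1}\big).$$

Testing with translates of the kernel of $S_k$ gives $\|S_k\omega\|_\infty\le Cu_k$. The same holds for $d\omega$, since ∂ increases neither $\mathbf F$ nor $\mathbf N$.

Finally, (8) gives $|\omega(T-T*\Phi_k)|\le C\phi(2^{-k})\mathbf N(T)$. Hence the distribution determines the functional, and the last assertion follows. ∎

Now take $\phi(t)=t^\alpha$. Multiplication of currents by a smooth cutoff is bounded for both $\mathbf N$ and $\mathbf F$. So Bouafia's charges, and their weak\* convergence, are the local versions of ours.

## 3. Proof of Theorem A

**(i)** Normalize $\|\omega\|,\|\eta\|\le1$ and put $P_j=S_j\omega\wedge S_j\eta$. Then

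$$P_j-P_{j-1}=\Delta_j\omega\wedge S_j\eta+S_{j-1}\omega\wedge\Delta_j\eta .$$

The first term equals

$$d(H_j\omega\wedge S_j\eta)+(-1)^mH_j\omega\wedge S_jd\eta+H_jd\omega\wedge S_j\eta,$$

and the second is treated symmetrically. By (6), we obtain $P_j-P_{j-1}=X_j+dY_j$ with

$$\|X_j\|_\infty\le C2^{-j}(u_jv_j'+v_ju_j'),\qquad\|Y_j\|_\infty\le C2^{-j}u_ju_j' .$$

By (2), the sequence $P_j$ converges as distributions and on every normal current. For every $k$, its limit is

$$\omega\wedge\eta:=P_k+\sum_{j>k}X_j+d\sum_{j>k}Y_j.\tag{9}$$

Since $\|S_kd\mu\|_\infty\le C2^k\|\mu\|_\infty$, formula (9) gives

$$\|S_k(\omega\wedge\eta)\|_\infty\le C(u_ku_k'+V_0+U_k)\le C'U_k,$$

$$\|S_kd(\omega\wedge\eta)\|_\infty\le C(u_kv_k'+v_ku_k'+V_k)\le C'V_k .$$

Along weak\* convergent sequences, each $P_k$ converges locally uniformly, and the two series in (9) are uniformly small for large $k$. This proves weak\* continuity.

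On $C_b^\infty$ forms, the limit is the usual product. Uniqueness holds because $S_k\omega\to\omega$ weak\*.

The formula $\omega\wedge\eta=\lim P_k$ does not involve the weights. By continuity, the product also equals $\lim(\omega*\Phi_k)\wedge(\eta*\Phi_k)$. It is therefore local, and the theorem passes to Bouafia's local spaces.

**(ii)** By symmetry, we may assume that $\sum2^{-j}u_jw_j=\infty$, where $w=u'$ or $w=v'$. By tameness, neither $u$ nor $w$ is constant. Hence $\sum_{j\le k}u_j\le Cu_k$, and likewise for $w$. Put

$$f_J=\sum_{j\le J}2^{-j}u_j\sin(2^jx_1),\qquad g_J=\sum_{j\le J}2^{-j}w_j\cos(2^jx_1).$$

These functions converge uniformly as $J\to\infty$. They satisfy $\|S_kdf_J\|_\infty\le Cu_k$ and $\|S_kdg_J\|_\infty\le Cw_k$.

Choose disjoint sets $I,I'\subset\{3,\dots,n\}$ of sizes $m-1$ and $m'-1$. Set

$$\omega_J=df_J\wedge dx_I,\qquad\eta_J=\begin{cases}d(g_J\sin x_2)\wedge dx_{I'}&\text{if }w=u',\\ g_J\cos x_2\,dx_2\wedge dx_{I'}&\text{if }w=v'.\end{cases}$$

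Both sequences converge weak\* in their respective spaces. In either case, the only coefficient of $\omega_J\wedge\eta_J$ is $\pm f_J'g_J\cos x_2$, and

$$\int_0^{2\pi}f_J'g_J\,dx_1=\pi\sum_{j\le J}2^{-j}u_jw_j\to\infty .$$

To finish, test against $\psi(x_1)\tilde\psi(x_2,\dots,x_n)$, where $\psi,\tilde\psi\in C_c^\infty$ satisfy $\sum_{l\in\mathbb Z}\psi(\cdot+2\pi l)=1$ and $\int\tilde\psi\cos x_2\ne0$. ∎

**Züst forms.** By construction, a product of closed forms is closed. If $\sigma>0$ and $g^k\in\mathcal C^{\alpha_k}$, repeated use of (3) therefore gives

$$dg^1\wedge\dots\wedge dg^m\in\Omega^m_{1-\tau,0},\qquad g^0dg^1\wedge\dots\wedge dg^m\in\Omega^m_{1-\tau,1-\sigma}.\tag{10}$$

These forms converge weak\* when the $g^k$ converge locally uniformly with bounded norms.

## 4. Factorization

Call a bounded function or form *band-limited* if its Fourier transform has compact support. Such forms belong to $C_b^\infty$. The following lemma is the key step.

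**Lemma 3.** *Let $p,q\in(0,1]$ and $r=p+q-1>0$. Let $\kappa\in\mathcal C^r$ be a 1-form.*

(a) *We can write $\kappa=\sum_{l=1}^Nf_l\,dg_l$ with $\sum\|f_l\|_p\|g_l\|_q\le C\|\kappa\|_r$, where $N$ and $C$ depend only on $n,p,q$.*

(b) *If κ is band-limited, there is such a representation with all $f_l,g_l$ band-limited. In this case $N$ may depend on κ, but $C$ does not.*

*Proof.* If $q=1$, use

$$f\,dx_i=(f\cos x_i)\,d\sin x_i-(f\sin x_i)\,d\cos x_i .$$

If $p=1$, use

$$f\,dx_i=\cos x_i\,d(f\sin x_i)-\sin x_i\,d(f\cos x_i).$$

Now let $p,q<1$. We may use complex functions, since taking real parts only doubles the number of terms. For a component $f\,dx_i$ of κ, with $\|f\|_r\le1$, put

$$F_j=2^{j(q-1)}e^{-\mathrm i2^jx_i}\Delta_jf,\qquad G_j=-\mathrm i\,2^{-jq}e^{\mathrm i2^jx_i}.$$

Then $F_j\,dG_j=\Delta_jf\,dx_i$. For $s=0,1,2$ we have

$$\|\nabla^sF_j\|_\infty\le C2^{j(s-p)},\qquad\|\nabla^sG_j\|_\infty\le C2^{j(s-q)}.\tag{11}$$

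By (5), any sum of the $F_j$ with coefficients of modulus at most 1 has $\mathcal C^p$ norm at most $C$. The same holds for the $G_j$ in $\mathcal C^q$.

*Proof of (b).* Here $f=\sum_{j\le J}\Delta_jf$ for some $J$. Averaging over signs removes the off-diagonal terms:

$$f\,dx_i=2^{-J-1}\sum_{\varepsilon\in\{\pm1\}^{J+1}}\Big(\sum_{j\le J}\varepsilon_jF_j\Big)\,d\Big(\sum_{j\le J}\varepsilon_jG_j\Big).$$

*Proof of (a).* Fix a large integer $M$. Congruences below are modulo $M$, and the constants $C$ do not depend on $M$. Put

$$f_l=\sum_{j\equiv l}F_j,\quad g_l=\sum_{j\equiv l}G_j,\quad F_j^-=\sum_{k<j,\ k\equiv j}F_k,\quad G_j^-=\sum_{k<j,\ k\equiv j}G_k .$$

The partial sums of $f_l$ and $g_l$ converge weak\*. So Theorem A gives

$$\sum_{l=1}^Mf_l\,dg_l=\sum_j\big(F_j\,dG_j+F_j\,dG_j^-+F_j^-dG_j\big)=f\,dx_i+dw+\sum_jE_j,$$

where

$$w=\sum_jF_j^-G_j,\qquad E_j=F_j\,dG_j^--G_j\,dF_j^- .$$

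By (11), $\|F_j^-\|_\infty\le C$. Since $p,q<1$, for $s=1,2$ we also have

$$\|\nabla^sF_j^-\|_\infty\le C2^{(j-M)(s-p)},\qquad\|\nabla^sG_j^-\|_\infty\le C2^{(j-M)(s-q)}.$$

Thus (5) gives $\|w\|_q\le C$. With $\delta=\min(1-p,1-q)>0$, we also get

$$\|E_j\|_\infty+2^{-j}\|\nabla E_j\|_\infty\le C2^{-M\delta}2^{-jr},$$

so $\|\sum E_j\|_r\le C2^{-M\delta}$.

Sum over $i$, take real parts, and regard $dw$ as $1\cdot dw$. We obtain a linear operator $E$ on 1-forms of class $\mathcal C^r$, with $\|E\|\le C2^{-M\delta}$. For every κ, the form $\kappa+E\kappa$ is a sum of $2nM+1$ terms $f\,dg$ with $\sum\|f\|_p\|g\|_q\le CM\|\kappa\|_r$.

Choose $M$ so that $\|E\|\le1/2$, and apply this representation to $(\mathrm{Id}+E)^{-1}\kappa$. ∎

**Lemma 4.** *Let $m\ge0$ and $\sigma>0$ in (1). Every $m$-form $\kappa\in\mathcal C^\sigma$ is a sum of boundedly many terms,*

$$\kappa=\sum_lg_l^0\,dg^1_l\wedge\dots\wedge dg_l^m,\qquad\sum_l\prod_k\|g_l^k\|_{\alpha_k}\le C\|\kappa\|_\sigma .$$

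*If κ is band-limited, there is a finite representation with band-limited $g_l^k$ and the same estimate.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. It suffices to treat $\kappa'\wedge dx_i$ with κ′ of degree $m-1$.

Put $r=\alpha_0+\alpha_m-1\ge\sigma$. The exponents $(r,\alpha_1,\dots,\alpha_{m-1})$ have the same σ. By induction, κ′ is a sum of terms $h\vartheta$, where $h\in\mathcal C^r$ and $\vartheta=dg^1\wedge\dots\wedge dg^{m-1}\in\Omega_{r-\sigma,0}$.

Lemma 3 gives $h\,dx_i=\sum g^0dg^m$, and every term of this identity lies in $\Omega^1_{1-r,1-r}$. Since $(r-\sigma)+(1-r)<1$, we may multiply the identity by ϑ. We have

$$\vartheta\wedge(h\,dx_i)=(h\vartheta)\wedge dx_i,\qquad\vartheta\wedge(g^0dg^m)=g^0dg^1\wedge\dots\wedge dg^m .$$

Indeed, both identities hold for smooth functions, and hence in general by weak\* continuity. This completes the induction. In the band-limited case, use Lemma 3(b) at each step. ∎

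**Proof of Theorem B.** (i) By Lemma 1, $\zeta=\kappa+d\mu$ with $\kappa\in\mathcal C^{1-\bar b}$ and $\mu\in\mathcal C^{1-\bar a}$. By symmetry, assume that $\bar b=b+a'$.

Write each component of κ as $dx_I\wedge(f\,dx_i)\wedge dx_{I'}$ with $|I|=m$. Lemma 3 with $(p,q)=(1-b,1-a')$ turns it into

$$\sum_l(f_l\,dx_I)\wedge(dg_l\wedge dx_{I'}).$$

The factors lie in $\Omega^m_{0,b}\subset\Omega^m_{a,b}$ and $\Omega^{m'}_{a',0}\subset\Omega^{m'}_{a',b'}$.

Write each component of μ in the same way, with $|I|=m-1$, and use $(p,q)=(1-a,1-a')$. Its differential is then

$$\sum_l(df_l\wedge dx_I)\wedge(dg_l\wedge dx_{I'}),$$

with factors in $\Omega^m_{a,0}$ and $\Omega^{m'}_{a',0}$. The norm bounds follow from Lemmas 1 and 3.

(ii) One inclusion is (10). For the other, write $\zeta=\kappa+d\mu$ with $\kappa\in\mathcal C^\sigma$ and $\mu\in\mathcal C^\tau$. Apply Lemma 4 to κ with exponents $\boldsymbol\alpha$, and to μ with exponents $(\alpha_1,\dots,\alpha_m)$. Then use

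$$d(g^1dg^2\wedge\dots\wedge dg^m)=1\cdot dg^1\wedge\dots\wedge dg^m .\qquad∎$$

## 5. Hölder currents

### 5.1 Besov currents

For $\sigma>0$, the Besov condition $T\in B^{-\sigma}_{1,1}$ means $\sum_j2^{-j\sigma}\|S_jT\|_{L^1}<\infty$.

**Lemma 5.** *For a current $T$ and $0<\sigma<1$, the following are equivalent:*

(a) *$|T(\omega)|\le C\|\omega\|_\sigma$ for all $\omega\in C_b^\infty$;*

(b) *$\sum_j2^{-j\sigma}\|T*\psi_j\|_{L^1}<\infty$ for every Schwartz function ψ;*

(c) *$T\in B^{-\sigma}_{1,1}$.*

*In that case $T$ extends to $\mathcal C^\sigma$, continuously under locally uniform convergence with bounded norms.*

*Proof.* Assume (a). Choose test forms $\xi^{(j)}$ bounded by 1 with $(T*\psi_j)(\xi^{(j)})\ge\frac12\|T*\psi_j\|_{L^1}$. By (5), the forms

$$\sum_{j\le J}2^{-j\sigma}\,\psi_j(-\,\cdot)*\xi^{(j)}$$

are bounded in $\mathcal C^\sigma$, uniformly in $J$. Applying $T$ to them gives (b).

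Clearly (b) implies (c).

For $\omega\in C_b^\infty$ we have $T(\omega)=\sum_j(S_{j+1}T)(\Delta_j\omega)$. Under (c), this formula proves (a) and defines the extension. Its continuity follows by dominated convergence. ∎

**Lemma 6.** *Let $\sigma,\tau\in(0,1)$. An $m$-current $T$ satisfies $T\in B^{-\sigma}_{1,1}$ and $\partial T\in B^{-\tau}_{1,1}$ if and only if it is $(m+\sigma,m-1+\tau)$-fractal. If $\tau=\sigma$, this is also equivalent to $T\in\mathbf F^\sigma_m$. For $m=0$, read $\partial T=0$.*

*Proof.* The function $\Phi_1-\Phi_0$ has mean zero, so it equals $\operatorname{div}\Psi$ for some $\Psi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$. Let $\iota_i$ denote contraction with $e_i$, and define

$$(\mathsf h_jT)(\omega)=-2^{-j}\sum_i(T*\Psi_j^i)(\iota_i\omega).$$

Cartan's formula $\partial_i=d\iota_i+\iota_id$ gives

$$T*\Phi_{j+1}-T*\Phi_j=\partial\mathsf h_jT+\mathsf h_j\partial T .$$

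Put $W_j=\mathsf h_jT$ and $R_j=\mathsf h_j\partial T$, and add $T*\Phi_0$ to $R_0$. These are smooth currents supported in a common compact set, and $T=\sum(R_j+\partial W_j)$.

Assume the Besov conditions. Lemma 5(b), applied to the $\Psi^i$ and their first derivatives, gives (4) with $\rho=\rho'=2$.

We next use the elementary inequality

$$x^{1-\sigma}y^\sigma\le\lambda^{-\sigma}(x+\lambda y)\qquad(x,y\ge0,\ \lambda>0).\tag{12}$$

If $\tau=\sigma$, then (12) with $\lambda=2^j$ shows that the currents $R_j$ and $\partial W_j$ form a σ-fractional decomposition of $T$.

For the converse implications, Lemma 2 gives

$$|R(\omega)|\le C\|\omega\|_\sigma\,\mathbf N(R)^{1-\sigma}\mathbf F(R)^\sigma$$

for normal $R$ and $\omega\in C_b^\infty$. So if $T\in\mathbf F_m^\sigma$, both $T$ and $\partial T$ satisfy Lemma 5(a).

Finally, assume (4). The last estimate and (12) give

$$|\partial W_j(\omega)|\le C\|\omega\|_\sigma\,\rho^{-j\sigma}\big(\mathbf M(\partial W_j)+\rho^j\mathbf M(W_j)\big).$$

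Also $\sum\mathbf M(R_j)<\infty$. Hence $T\in B^{-\sigma}_{1,1}$. The same argument applied to $\partial T=\sum\partial R_j$ gives $\partial T\in B^{-\tau}_{1,1}$. ∎

### 5.2 Proof of Theorem C

**The underlying current.** Let $\mathsf T$ be a Hölder current. By the first two axioms, $\mathsf T(g)$ depends only on the values of the $g^k$ near a fixed compact set. After inserting cutoffs, $\mathsf T$ thus acts on locally Lipschitz functions, and it is a metric current in Lang's sense.

By [L, Theorem 5.5], every such metric current determines a classical current $T$ with

$$T(g^0dg^1\wedge\dots\wedge dg^m)=\mathsf T(g^0,\dots,g^m)$$

for smooth $g^k$. Continuity then gives

$$\mathsf T(g)=\lim_jT\big((g^0*\Phi_j)\,d(g^1*\Phi_j)\wedge\dots\wedge d(g^m*\Phi_j)\big),\tag{13}$$

so $T$ determines $\mathsf T$.

**Necessity.** The multilinear map $\mathsf T$ is norm continuous on $\prod\mathcal C^{\alpha_k}$, and hence bounded. For $\omega\in C_b^\infty$, apply the band-limited case of Lemma 4 to $S_k\omega$. All the factors are smooth, so

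$$|T(S_k\omega)|=\Big|\sum_l\mathsf T(g_l^0,\dots,g_l^m)\Big|\le C\|S_k\omega\|_\sigma\le C\|\omega\|_\sigma .$$

Let $k\to\infty$. Lemma 5 gives $T\in B^{-\sigma}_{1,1}$.

For smooth functions we also have

$$\partial T(g^1dg^2\wedge\dots\wedge dg^m)=\mathsf T(1,g^1,\dots,g^m).$$

If $\tau<1$, the same argument with exponents $(\alpha_1,\dots,\alpha_m)$ gives $\partial T\in B^{-\tau}_{1,1}$. In every case, $\partial T$ is the boundary of a metric current and hence a metric current.

**Sufficiency.** It is enough to extend $T(g^0dg^1\wedge\dots\wedge dg^m)$ from $C_b^\infty$ to $\prod\mathcal C^{\alpha_k}$, continuously under locally uniform convergence with bounded norms. Indeed, such an extension satisfies (13). That formula gives multilinearity, locality and compact support, and cutoffs extend the functional to unbounded Hölder functions.

*Case $\tau<1$.* For $\omega\in\Omega^m_{1-\tau,1-\sigma}$, put

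$$\langle T,\omega\rangle=T(K\omega)+\partial T(H\omega).\tag{14}$$

By Lemmas 1 and 5, this pairing is weak\* continuous and agrees with $T$ on $C_b^\infty$. Composing it with (10) gives the extension. Together with Lemma 6, this proves (i).

*Case $\tau=1$.* Now $\boldsymbol\alpha=(\sigma,1,\dots,1)$. If $f\in\mathcal C^\sigma$ and $g\in\mathcal C^1$, then $f\,dg\in\Omega^1_{0,1-\sigma}$. Lemma 1 gives

$$f\,dg=\sum_if_i\,dx_i+d\pi,\qquad f_i\in\mathcal C^\sigma,\quad\pi\in\mathcal C^1 .$$

The maps $(f,g)\mapsto f_i$ and $(f,g)\mapsto\pi$ are bounded and bilinear. They preserve $C_b^\infty$ and locally uniform convergence with bounded norms.

Apply this splitting to $g^0dg^1$, then to each $f_i\,dg^2$, and so on. This produces an $m$-form $\kappa\in\mathcal C^\sigma$ and finitely many Lipschitz functions $\pi_l^k$, some of which are coordinate functions. They depend continuously on $g$ in the same sense. For $g^k\in C_b^\infty$ they are smooth and satisfy

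$$g^0dg^1\wedge\dots\wedge dg^m=\kappa+\sum_ld\pi_l^1\wedge\dots\wedge d\pi_l^m .$$

Let $\mathsf R$ be the metric current corresponding to $\partial T$. Then $T(\kappa)+\sum_l\mathsf R(\pi_l^1,\dots,\pi_l^m)$ is the required extension. This proves (ii).

**The conjecture.** If $\alpha_0=1$, then $\tau=\sigma$, and the conjecture follows from (i) and Lemma 6. For $m=0$ it follows from Lemmas 5 and 6.

Now let $m\ge1$ and $\alpha_0<1$. Choose τ′ with $\sigma<\tau'<\tau$. Take $\psi,\tilde\psi\in C_c^\infty$ with $\sum_l\psi(\cdot+2\pi l)=1$ and $\int\tilde\psi=1$; omit $\tilde\psi$ if $n=1$. Let $T=\sum_{j\ge0}R_j$, where $R_j$ is the smooth current with density

$$2^{-j(1-\sigma)}\cos(2^jx_1)\,\psi(x_1)\,\tilde\psi(x_2,\dots,x_n)\;e_1\wedge\dots\wedge e_m .$$

Then $\mathbf M(R_j)\le C2^{-j(1-\sigma)}$ and $\mathbf M(\partial R_j)\le C2^{j\sigma}$. So $T$ is $(m+\sigma,m-1+\tau')$-fractal. By Lemma 6 and (14), it acts weak\* continuously on $\Omega^m_{1-\tau',1-\sigma}\supset\Omega^m_{1-\tau,1-\sigma}$. It is therefore an $\boldsymbol\alpha$-Hölder current.

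On the other hand, the functions $f_J=\sum_{j\le J}2^{-j\sigma}\sin(2^jx_1)$ are bounded in $\mathcal C^\sigma$, while

$$\partial T(f_J\,dx_2\wedge\dots\wedge dx_m)=\pi(J+1).$$

Hence $\partial T\notin B^{-\sigma}_{1,1}$, and so $T\notin\mathbf F_m^\sigma$. ∎

## 6. Proof of Theorem D

Let $\nu=1$ if $\theta<2/3$, and $\nu=2$ otherwise. Put $\lambda=\sum_{i\le\nu}p_i\,dq_i$ on $\mathbb R^{2\nu}$.

The Heisenberg group $\mathbb H^\nu$ is $\mathbb R^{2\nu}\times\mathbb R$, and its horizontal curves are those along which $dt=\lambda$. The distance between two points is the infimum of the Euclidean lengths of the projections of horizontal curves joining them. Lifting a circle shows that two points differing by a vertical amount $t$ are at distance at most $C|t|^{1/2}$.

We use the following extension theorem. Every θ′-Hölder map from a subset of $\mathbb R^2$ to $\mathbb H^\nu$ extends to $\mathbb R^2$, with its Hölder constant multiplied by at most a fixed factor, in each of these cases:

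- $\nu=1$ and $\theta'<2/3$ [WY2, Theorem 1.1];
- $\nu=2$ and $\theta'=1$ [WY1].

Fix such an exponent $\theta'>\theta$, and let $Q=[0,1]^2$.

**Refinement step.** *For a sufficiently large integer $M$, the following holds. Let $c:\partial Q\to\mathbb R^{2\nu}$ be 1-Lipschitz on each side. Divide $Q$ into $M^2$ equal squares $P$. Let numbers $a_P$ satisfy $|a_P|\le M^{-4}$ and $\sum a_P=\int_{\partial Q}c^*\lambda$. Then $c$ extends to the grid so that it is $M^{1-\theta}$-Lipschitz on each edge and $\int_{\partial P}c^*\lambda=a_P$ for every $P$.*

*Proof.* Constants in this step do not depend on $M$. Lift $c$ horizontally, starting at a corner and going once around. The lift closes up to a vertical gap $t_0=\sum a_P$, and $|t_0|\le M^{-2}$. Give that corner its starting value.

Consecutive boundary vertices of the grid now have images at distance at most $C/M$. So the lift is $C$-Lipschitz on the boundary vertices. Extend it to all vertices by the extension theorem.

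On each interior edge, define $c$ as the projection of a horizontal curve of length at most $CM^{-\theta'}$ joining the images of the endpoints. Along every edge except the last boundary edge, $\int c^*\lambda$ equals the difference of the vertical coordinates of the endpoints. Thus $\int_{\partial P}c^*\lambda$ equals $t_0$ for one square and zero for all the others.

The defects $a_P-\int_{\partial P}c^*\lambda$ have sum zero, and their absolute values sum to at most $2M^{-2}$. Route them along a spanning tree of the adjacency graph of the squares. This cancels them while changing the integral along each interior edge by at most $2M^{-2}$. Each such change is achieved by appending a circle of length at most $C/M$.

Parametrize each interior edge at constant speed. The speed is at most $CM^{1-\theta'}$, which is at most $M^{1-\theta}$ for large $M$. ∎

**Iteration.** By Lemma 2, $|\zeta(P)|\le C\ell^{2\theta}$ for squares $P$ of side $\ell\le1$. After rescaling ζ, we may assume that $|\zeta(P)|\le M^{-4}\ell^{2\theta}$. Define $F$ on $\partial Q$ as a 1-Lipschitz parametrization of a circle with $\int_{\partial Q}F^*\lambda=\zeta(Q)$.

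Suppose that, for each grid square $P=x_P+\ell Q$ with $\ell=M^{-j}$, the map $F$ is $\ell^{\theta-1}$-Lipschitz on the sides of $P$ and

$$\int_{\partial P}F^*\lambda=\zeta(P).\tag{15}$$

Apply the refinement step to $c(x)=\ell^{-\theta}F(x_P+\ell x)$, with the numbers $\ell^{-2\theta}\zeta(P')$ for the subsquares $P'$ of $P$. This extends $F$ to the next grid with the same properties.

Each point of the grid of generation $k+1$ is joined to the grid of generation $k$ by a path of at most $M$ edges. Along this path, $F$ changes by at most $M\cdot M^{-(k+1)\theta}$. Summing over $k\ge j$, the oscillation of $F$ within a square of generation $j$ is at most $C_MM^{-j\theta}$.

Hence $F$ is θ-Hölder on the union of the grids. It extends to a map $(f_i,g_i)_{i\le\nu}$ of class $\mathcal C^\theta$ on $\mathbb R^2$.

Put $\zeta'=\sum df_i\wedge dg_i$. Since $2\theta>1$, Young's integral [Y] is continuous under uniform convergence with bounded θ-Hölder norms. So Stokes' theorem and (15) give, for every grid square $P$,

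$$\zeta'(P)=\lim_k\int_{\partial P}\sum_iS_kf_i\,dS_kg_i=\int_{\partial P}F^*\lambda=\zeta(P).$$

Every test function on $(0,1)^2$ is an $L^1$ limit of step functions on these grids with uniformly bounded variation. By Lemma 2, $\zeta'=\zeta$ on $(0,1)^2$. ∎

## 7. The Chandra–Singh cochains

Let $1\le m\le n$ and $\alpha,\beta\in(0,1]$. By the equivalence of norms in [CS, §2], an $(\alpha,\beta)$-cochain is a Borel function $A$ of oriented $m$-simplices that is odd, additive under subdivision, and satisfies

$$|A(s)|\le C(\operatorname{diam}s)^{m-1+\alpha},\qquad|A(\partial s')|\le C(\operatorname{diam}s')^{m+\beta}.\tag{16}$$

Here $s$ and $s'$ are simplices of dimensions $m$ and $m+1$, with diameter at most 1. We take the constants uniform over $\mathbb R^n$.

**Proposition E.** *Restriction to simplices is a bijection from $\Omega^m_{1-\alpha,1-\beta}$ onto the $(\alpha,\beta)$-cochains. In particular, the $(\alpha,\alpha)$-cochains are exactly the α-fractional charges with a uniform constant.*

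*Proof.* Given ω, apply (7) to ω and to $d\omega$, with $2^{-k}$ comparable to the diameter of the simplex. This gives (16).

Conversely, let $A$ be a cochain. Let $\varphi_k$ be the kernel of $S_k$, and put

$$A_k(s)=\int A(s+y)\,\varphi_k(y)\,dy .$$

Fix an oriented unit $m$-cube $Q$ with a vertex at 0, and put $\Theta_\ell(y)=\ell^{-m}A(y+\ell Q)$. Then $\|\Theta_\ell\|_\infty\le C\ell^{\alpha-1}$ for $\ell\le1$. By additivity, $\Theta_{2\ell}$ is an average of translates of $\Theta_\ell$ by vectors of length $O(\ell)$. Hence

$$\|S_k(\Theta_{2\ell}-\Theta_\ell)\|_\infty\le C2^k\ell^\alpha .$$

Summing over dyadic scales gives $\|S_k\Theta_\ell\|_\infty\le C2^{k(1-\alpha)}$ for all $\ell\le2^{-k}$.

A fixed simplex is a union of cubes of side ℓ and $O(\ell^{1-m})$ simplices of diameter $O(\ell)$. The latter contribute $O(\ell^\alpha)$ to $A_k$. Letting $\ell\to0$, and arguing in the same way for $A\circ\partial$, we get

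$$|A_k(s)|\le C2^{k(1-\alpha)}\mathbf M(s),\qquad|A_k(\partial s')|\le C2^{k(1-\beta)}\mathbf M(s').$$

Thus $A_k$ is a flat cochain. By Wolfe's theorem [W, Chapter IX], it is represented by a unique form $\omega_k$, and

$$\|\omega_k\|_\infty\le C2^{k(1-\alpha)},\qquad\|d\omega_k\|_\infty\le C2^{k(1-\beta)}.$$

For $l>k$ we have $\varphi_k*\varphi_l=\varphi_k$, so $S_k\omega_l=\omega_k$. Therefore $(\omega_l)$ is bounded in $\Omega^m_{1-\alpha,1-\beta}$ and converges weak\* to a form ω with $S_k\omega=\omega_k$.

For small $y$, subdivide the prisms swept out by $s$ and $\partial s$ under translation by $y$ into simplices of diameter $O(|y|)$. Then (16) gives

$$|A(s+y)-A(s)|\le C_s(|y|^\alpha+|y|^\beta).$$

Hence $\omega(s)=\lim A_k(s)=A(s)$, which proves surjectivity.

Injectivity holds because, when $A$ comes from ω, the cochain $A_k$ comes from $S_k\omega$. The last assertion follows from Lemma 2. ∎
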